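\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}{\large\bf Asymptotics for the Airy Process from Cauchy's Determinant}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The large $t$ expansion of $\Pr(A(0)\le s_1,\,A(t)\le s_2)$ for the Airy process was found,
conditionally, by Adler and van Moerbeke and proved by Widom. We give a short proof that uses no
operator theory. When the Fredholm series is written with contour integrals, all dependence on $t$
lies in a Cauchy determinant. Its logarithm expands in power sums of the integration variables, and a
reflection and one integration by parts then identify the coefficients as far as $t^{-4}$.
The argument also shows that the expansion exists to all orders and has only even powers.
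\end{abstract}

Let $A(t)$ be the Airy process of Pr\"ahofer and Spohn \cite{PS} (see also \cite{J}). It is
stationary, and its one-point distribution is the Tracy--Widom function $F_2$. We are concerned with
the behavior for large $t$ of
\[P=\Pr(A(0)\le s_1,\,A(t)\le s_2).\]

Adler and van Moerbeke \cite{AvM} derived the terms through $t^{-4}$ from a PDE, subject to a
conjecture. Widom \cite{W} gave an unconditional proof. He expanded the extended Airy kernel in trace
norm, factored out its diagonal part, and expressed the resulting traces through four inner products
involving the resolvent of the Airy kernel. These he evaluated with the differential equations of the
Tracy--Widom theory. Shinault and Tracy \cite{ST} carried this method further and rewrote the
coefficients in terms of $F_2$. In their form the result is that, as $t\to\infty$,
\begin{equation}\label{main}
P=F_2(s_1)F_2(s_2)+c_2\,t^{-2}+c_4\,t^{-4}+O(t^{-6}),
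\end{equation}
where
\begin{equation}\label{coef}
c_2=F_2'(s_1)F_2'(s_2),\qquad
c_4=(s_1+s_2)\,F_2'(s_1)F_2'(s_2)+\tfrac12\,F_2''(s_1)F_2''(s_2).
\end{equation}

We prove this, uniformly for $s_1$ and $s_2$ bounded below, directly from the series that defines
$P$. The tools are Hadamard's inequality and Cauchy's determinant formula. There are no trace norms
or resolvents, and no system of differential equations. Painlev\'e II enters only after the proof is
over, to convert (\ref{coef}) to the notation of \cite{AvM,W}.

Contour integral formulas for the Airy process are well known; see Bertola and Cafasso \cite{BC} and
Liu and Ortiz \cite{LO}. The closest precedent for our method is the work of Nissim and Zhang
\cite{NZ}. In a different limit, for the KPZ fixed point conditioned on a large earlier height, they
expand a factor of the same type as (\ref{R}) below and recognize derivatives of $F_2$. Our
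integration by parts is the usual derivation of a Virasoro constraint for a matrix integral; for the
use of such constraints in connection with $F_2$ see \cite{ASvM}.

\bigskip

By definition $P$ is the Fredholm determinant of the extended Airy kernel, whose entries are
\[K_{11}(x,y)=K_{22}(x,y)=\int_0^\infty\Ai(x+z)\,\Ai(y+z)\,dz,\]
\[K_{12}(x,y)=\int_0^\infty e^{-zt}\Ai(x+z)\,\Ai(y+z)\,dz,\]
\[K_{21}(x,y)=-\int_{-\infty}^0 e^{zt}\Ai(x+z)\,\Ai(y+z)\,dz.\]
That is,
\[P=\sum_{m,n\ge0}\frac{(-1)^N}{m!\,n!}\int\det\big(K_{a_ja_k}(x_j,x_k)\big)_{j,k=1}^N\,
dx_1\cdots dx_N,\]
where $N=m+n$, the label $a_j$ is $1$ for $j\le m$ and $2$ for $j>m$, and $x_j$ runs over
$(s_{a_j},\infty)$. The terms with $n=0$ form the series for $F_2(s_1)$.

Throughout, variables $\xi$ run upward along the line $\mathrm{Re}\,\xi=1$ and variables $\eta$ run
upward along $\mathrm{Re}\,\eta=-1$. We have
\[\Ai(x)=\frac1{2\pi i}\int e^{\xi^3/3-x\xi}\,d\xi=\frac1{2\pi i}\int e^{-\eta^3/3+x\eta}\,d\eta,\]
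and both integrands have Gaussian decay. Insert these in the kernel. For $t>2$ the integrals converge
absolutely, and integrating over $z$ gives in all four cases
\[K_{ab}(x,y)=\frac1{(2\pi i)^2}\iint
\frac{e^{\xi^3/3-x\xi}\;e^{-\eta^3/3+y\eta}}{\xi-\eta+(b-a)t}\,d\xi\,d\eta.\]
In the $N\times N$ determinant use the variable $\xi_j$ in row $j$ and $\eta_k$ in column $k$. The
integrals and exponentials then come outside, and we can integrate over the $x_j$. The result is
\begin{equation}\label{series}
P=\sum_{m,n\ge0}\frac{(-1)^N}{m!\,n!}\int D\;\prod_{j=1}^N
\frac{e^{(\xi_j^3-\eta_j^3)/3-s_{a_j}(\xi_j-\eta_j)}}{\xi_j-\eta_j}\,
\frac{d\xi_j\,d\eta_j}{(2\pi i)^2},
\end{equation}
in which $t$ appears only through
\[D=\det\left(\frac1{\xi_j-\eta_k+(a_k-a_j)t}\right)_{j,k=1}^N.\]

Put $\ep=1/t$. We claim that {\it the right side of $(\ref{series})$ is a smooth, even function of
$\ep$ on $[-\frac14,\frac14]$, and may be differentiated under the sum and the integrals.}

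With $\zeta=\xi_j-\eta_k$, the $j,k$ entry of $D$ is $1/\zeta$ or $\ep/(\ep\zeta\pm1)$. Since
$\mathrm{Re}\,\zeta=2$ we have $|\ep\zeta\pm1|\ge\frac12$, and also $2\le|\zeta|\le2|\xi_j\eta_k|$.
So the entry and its first $r$ derivatives in $\ep$ are bounded by $C_r|\xi_j\eta_k|^r$.
Differentiating row by row writes $\partial_\ep^rD$ as a sum of $N^r$ determinants, and Hadamard's
inequality gives, for $N\ge1$,
\[|\partial_\ep^rD|\le N^r\,C_r^N\,N^{N/2}\prod_{j=1}^N|\xi_j\eta_j|^r.\]
The Gaussian factors absorb the last product. Hence the differentiated series is dominated by
\[\sum_{m,n}\frac{C^NN^{N/2}}{m!\,n!}=\sum_N\frac{(2C)^NN^{N/2}}{N!}<\infty,\]
where $C$ depends only on $r$ and a lower bound for $s_1$ and $s_2$. This proves smoothness. For
evenness, make the substitution
\begin{equation}\label{refl}
(\xi_j,\eta_j)\to(-\eta_j,-\xi_j)\quad\text{for all }j.
\end{equation}
It preserves the domain, the measure and the product in (\ref{series}), and turns the matrix of $D$
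into its transpose with $t$ replaced by $-t$. The claim follows.

By Taylor's theorem, therefore, $P$ has an asymptotic expansion to all orders in powers of $t^{-2}$,
with the stated uniformity. To find it we need only the Taylor coefficients of $D$ at $\ep=0$, with
the $\xi_j$ and $\eta_j$ held fixed.

These come from Cauchy's formula
\[\det\left(\frac1{X_j-Y_k}\right)=\prod_j\frac1{X_j-Y_j}\;
\prod_{j<k}\frac{(X_j-X_k)(Y_j-Y_k)}{(X_j-Y_k)(Y_j-X_k)}.\]
Taking $X_j=\xi_j-a_jt$ and $Y_j=\eta_j-a_jt$, we see that $D$ is the product of the determinants of
its two diagonal blocks, which do not involve $t$, and the factor
\begin{equation}\label{R}
R=\prod_{j\le m<k}\frac{(t+\xi_j-\xi_k)(t+\eta_j-\eta_k)}{(t+\xi_j-\eta_k)(t+\eta_j-\xi_k)}.
\end{equation}
Introduce the power sums of the two groups of variables,
\[p_\alpha=\sum_{j\le m}(\xi_j^\alpha-\eta_j^\alpha),\qquad
\tilde p_\alpha=\sum_{k>m}(\xi_k^\alpha-\eta_k^\alpha).\]
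Divide each factor in (\ref{R}) by $t$. For small $\ep$ the logarithmic series and the binomial
theorem give
\[\log R=\sum_{\alpha,\beta\ge1}(-1)^{\alpha-1}\,\frac{(\alpha+\beta-1)!}{\alpha!\,\beta!}\,
p_\alpha\,\tilde p_\beta\,\ep^{\alpha+\beta},\]
and so
\begin{equation}\label{exp}
\begin{split}
R=1&+p_1\tilde p_1\,\ep^2+(p_1\tilde p_2-p_2\tilde p_1)\,\ep^3\\
&+\big(\tfrac12\,p_1^2\tilde p_1^{\,2}+p_1\tilde p_3+p_3\tilde p_1-\tfrac32\,p_2\tilde p_2\big)\,\ep^4
+\cdots.
\end{split}
\end{equation}

In each monomial the two groups of variables separate. Thus a term $f(p)\,g(\tilde p)$ contributes
$\av{f}_{s_1}\av{g}_{s_2}$ to (\ref{series}), where\footnote{For polynomial $f$ this series converges
absolutely, locally uniformly in $s$, by the estimate already made, since
$|p_\alpha|\le2m\prod_{j\le m}|\xi_j\eta_j|^\alpha$. In particular it may be differentiated termwise
in $s$.}
\[\av{f}_s=\sum_{m\ge0}\frac{(-1)^m}{m!}\int f(p)\,H\,e^{p_3/3-sp_1}
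\prod_{j=1}^m\frac{d\xi_j\,d\eta_j}{(2\pi i)^2}\]
and
\[H=\det\left(\frac1{\xi_j-\eta_k}\right)_{j,k=1}^m\;\prod_{j=1}^m\frac1{\xi_j-\eta_j}.\]
The values we need are
\begin{equation}\label{values}
\av{p_1^r}_s=(-1)^rF_2^{(r)}(s),\qquad \av{p_2}_s=0,\qquad \av{p_3}_s=-s\,F_2'(s).
\end{equation}
The terms $n=0$ of (\ref{series}) show that $\av{1}_s=F_2(s)$, and differentiating in $s$ gives the
first formula. The second holds because (\ref{refl}) changes the sign of $p_2$ and fixes $H$, $p_1$
and $p_3$. For the third, note that $H$ is homogeneous of degree $-2m$ in its $2m$ variables. So for
$G=H\,e^{p_3/3-sp_1}$ Euler's relation gives
\[\sum_{j=1}^m\left(\frac{\partial(\xi_jG)}{\partial\xi_j}+\frac{\partial(\eta_jG)}{\partial\eta_j}\right)
=(p_3-sp_1)\,G.\]
The left side integrates to zero, whence $\av{p_3}_s=s\,\av{p_1}_s=-s\,F_2'(s)$.

Substituting (\ref{values}) into (\ref{exp}), we read off $F_2(s_1)F_2(s_2)$, $c_2$ and $c_4$ as the
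coefficients of $1$, $\ep^2$ and $\ep^4$. The odd coefficients vanish, so the remainder is
$O(\ep^6)$. This proves (\ref{main}) and (\ref{coef}).

\bigskip

Finally we check that $c_4$ agrees with the expressions in \cite{AvM,W}. These are written in terms
of the solution $q$ of $q''=sq+2q^3$ with $q(s)\sim\Ai(s)$ as $s\to+\infty$, which is related to $F_2$
by the Tracy--Widom formula \cite{TW}
\[F_2(s)=\exp\left(-\int_s^\infty(x-s)\,q(x)^2\,dx\right).\]
With $u=\int_s^\infty q(x)^2\,dx$ this gives $F_2'=uF_2$ and $F_2''=(u^2-q^2)F_2$. Also
$u=(q')^2-sq^2-q^4$, since both sides have derivative $-q^2$ and vanish at $+\infty$. Hence
$(su)'=(q')^2-2sq^2-q^4$, that is,
\begin{equation}\label{su}
s\,u(s)=\int_s^\infty\big(2x\,q(x)^2+q(x)^4-q'(x)^2\big)\,dx.
\end{equation}
So (\ref{coef}) says that $c_4=F_2(s_1)F_2(s_2)\,\big(\phi(s_1,s_2)+\phi(s_2,s_1)\big)$, where
\begin{align*}
\phi(s_1,s_2)={}&\tfrac14\,u(s_1)^2u(s_2)^2+\tfrac14\,q(s_1)^2q(s_2)^2-\tfrac12\,q(s_1)^2u(s_2)^2\\
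&+u(s_2)\int_{s_1}^\infty\big(2x\,q(x)^2+q(x)^4-q'(x)^2\big)\,dx.
\end{align*}
This is Widom's formula. In place of the integral (\ref{su}), Adler and van Moerbeke have
$\int_s^\infty\big(2(s-x)\,q(x)^2-q(x)^4+q'(x)^2\big)\,dx$, which equals $2su-su=su$ as well.

\begin{thebibliography}{99}

\bibitem{ASvM} M. Adler, T. Shiota and P. van Moerbeke, {\it Random matrices, vertex operators and
the Virasoro algebra}, Phys. Lett. A {\bf 208} (1995), 67--78.

\bibitem{AvM} M. Adler and P. van Moerbeke, {\it A PDE for the joint distributions of the Airy
process}, arXiv:math/0302329. See also Ann. Probab. {\bf 33} (2005), 1326--1361.

\bibitem{BC} M. Bertola and M. Cafasso, {\it Riemann--Hilbert approach to multi-time processes; the
Airy and the Pearcey case}, arXiv:1104.4940.

\bibitem{J} K. Johansson, {\it Discrete polynuclear growth and determinantal processes}, Comm. Math.
Phys. {\bf 242} (2003), 277--329.

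\bibitem{LO} Z. Liu and A. Ortiz, {\it On the multipoint distribution formulas of the parabolic Airy
process}, arXiv:2507.20487.

\bibitem{NZ} R. Nissim and R. Zhang, {\it Edgeworth-type expansion for the one-point distribution of
the KPZ fixed point with a large height at a prior location}, arXiv:2210.04999.

\bibitem{PS} M. Pr\"ahofer and H. Spohn, {\it Scale invariance of the PNG droplet and the Airy
process}, J. Stat. Phys. {\bf 108} (2002), 1071--1106.

\bibitem{ST} G. Shinault and C. A. Tracy, {\it Asymptotics for the covariance of the Airy$_2$
process}, arXiv:1011.6616.

\bibitem{TW} C. A. Tracy and H. Widom, {\it Level-spacing distributions and the Airy kernel}, Comm.
Math. Phys. {\bf 159} (1994), 151--174.

\bibitem{W} H. Widom, {\it On asymptotics for the Airy process}, arXiv:math/0308157.

\end{thebibliography}
\end{document}
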